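\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem*{uremark}{Remark}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Gpd}{\mathrm{Gpd}}
\newcommand{\AdTrip}{\mathrm{AdTrip}}
\newcommand{\OFS}{\mathrm{OFS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ing}{\mathrm{in}}
\newcommand{\eg}{\mathrm{eg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\DD}{\mathbb{D}}
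\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\ac}{ac}

\title{Factorisation systems, $\infty$-categories of spans and algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the universal property of span $\infty$-categories, due to Haugseng, Hebestreit, Linskens and Nuiten, from twisted arrow categories to all adequate triples $Y$ with a flat class of ingressives: maps of factorisation systems $\Span(Y)\to\Span(X)$ are corepresented by an explicit adequate triple over $Y$. For geometric triples it is a right fibration whose fibres are pullbacks of algebraic $K$-theory spaces.

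We deduce a classification of the factorisation systems that satisfy an elementary exactness condition. On an $n$-category each of them is the span category of a unique geometric triple. As a further application we obtain the gluing theorem of Liu and Zheng without assuming that compactifications exist.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An $\infty$-category of spans packages two functorialities of opposite variance together with the base change equivalences between them. In this role it underlies Mackey functors and six-functor formalisms, and its homotopy type is the $Q$-construction of algebraic $K$-theory. In Barwick's formulation \cite{Ba17} the input is an \emph{adequate triple} $X=(X,X_\ing,X^\eg)$: an $\infty$-category with wide subcategories of \emph{ingressive} ($\rightarrowtail$) and \emph{egressive} ($\twoheadrightarrow$) maps, each stable under pullback along the other. A morphism of $\Span(X)$ is a diagram $x\twoheadleftarrow z\rightarrowtail y$, so it is a backwards map followed by a forwards map. In this way $\Span$ takes values in the $\infty$-category $\OFS$ of orthogonal factorisation systems. We ask which factorisation systems arise, and how far the map
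\begin{equation}\label{eq:main}
\Map_{\AdTrip}(Y,X)\longrightarrow \Map_{\OFS}\big(\Span(Y),\Span(X)\big)
\end{equation}
is from being an equivalence.

Two of the main results of Haugseng, Hebestreit, Linskens and Nuiten give first answers. Their universal property \cite[Theorem A]{HHLN} states that $\Span$ is right adjoint to $\Tw^r\colon\Cat\to\AdTrip$. Since $\Span(\Tw^r A)\simeq\Ar(A)$ is the free factorisation system on $A$, this says that \eqref{eq:main} is an equivalence for $Y=\Tw^r(A)$. Their duality \cite[Theorem C]{HHLN} concerns \emph{orthogonal} triples, whose two classes are the cartesian and the fibrewise maps of a cartesian fibration. It shows that \eqref{eq:main} is an equivalence when $X$ and $Y$ are orthogonal, and identifies the span categories of such triples.

Our first result computes the target of \eqref{eq:main} for many more $Y$. Call a wide subcategory $H\subseteq Y$ \emph{flat} if it is left cancellative and the target functor $\Ar_H(Y)\to Y$, defined on the full subcategory of $\Ar(Y)$ spanned by $H$, is exponentiable. Right classes of factorisation systems are flat, and so are left cancellative classes that are stable under base change.

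\begin{introthm}\label{thma}
Let $Y$ be an adequate triple whose ingressives are flat. There is a map of adequate triples $\pi\colon\wt Y\to Y$ and an equivalence
\[
\Map_{\AdTrip}(\wt Y,X)\simeq\Map_{\OFS}\big(\Span(Y),\Span(X)\big),
\]
natural in $X\in\AdTrip$, which identifies \eqref{eq:main} with restriction along $\pi$. The $\infty$-category $\wt Y$ is the full subcategory on the objects $\id_y$ in the cartesian unstraightening of
\[
Y^\op\longrightarrow\Cat,\qquad y\longmapsto\big(\Span(Y_{y/})[\mathrm{forwards}^{-1}]\big)^\op .
\]
If $Y$ is orthogonal, then $\pi$ is an equivalence.
\end{introthm}

Nothing is assumed about the egressives of $Y$ or about $X$. As $\Tw^r(A)$ is orthogonal, the last sentence recovers both of the cases of \eqref{eq:main} recalled above.

In general $\pi$ is not an equivalence. Call a triple \emph{geometric} if both classes are left cancellative and stable under base change, and together generate it under composition. The last condition is harmless, since passing to the subcategory generated does not change $\Span(Y)$. Let $\Ret(y)$ be the $\infty$-category of retractive objects $y\to P\to y$. Let $\Ret_\ing(y)$ and $\Ret_\eg(y)$ be the full subcategories where $P\to y$ is ingressive and egressive, respectively.

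\begin{introthm}\label{thmb}
For a geometric triple $Y$, the functor $\pi\colon\wt Y\to Y$ is a right fibration. Its fibre over $y$ is connected and equivalent to
\[
BK(\Ret_\ing(y))\times_{BK(\Ret(y))}BK(\Ret_\eg(y)).
\]
Hence \eqref{eq:main} is an equivalence for all $X$ if and only if these spaces are contractible. This is the case if one of the two classes consists of truncated maps.
\end{introthm}

For example, if $C$ is stable and all maps lie in both classes, then $\wt C\simeq C\times BK(C)$.

We next turn to the image of $\Span$. In a factorisation system $(Z,Z_\ell,Z_r)$, a map $e\colon x\to x'$ in the left class induces a functor $e_!\colon (Z_r)_{/x}\to(Z_r)_{/x'}$, by composing with $e$ and taking the right part. Call $Z$ \emph{exact} if $Z_r$ has pullbacks and every $e_!$ preserves them, and \emph{biexact} if both $Z$ and $Z^\op$ are exact. The span category of a geometric triple is biexact.

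\begin{introthm}\label{thmc}
The $\infty$-category of biexact factorisation systems is equivalent to that of pairs $(Y,\sigma)$, where $Y$ is a geometric triple and $\sigma$ is a section of $\pi\colon\wt Y\to Y$.
\end{introthm}

Together, Theorems \ref{thmb} and \ref{thmc} give a recognition principle for span categories.

\begin{introcor}\label{cord}
The functor $\Span$ restricts to an equivalence between geometric triples with truncated ingressives and biexact factorisation systems $Z$ for which every map of the $\infty$-category $Z_r$ is truncated. In particular, a factorisation system on an $n$-category is the span category of a geometric triple if and only if it is biexact, and this triple is then unique.
\end{introcor}

Theorem \ref{thmb} also has a consequence for functors out of span categories.

\begin{introcor}\label{core}
Let $I,P\subseteq C$ be left cancellative wide subcategories that are stable under base change, and let $E$ be the subcategory they generate. If the maps in $I$ are truncated, then $\Span(C,E,C)$ is the colimit of the posets $[l]\times[m]\times[n]^\op$, taken over all grids of pullback squares $[l]\times[m]\times[n]\to C$ whose first two directions lie in $I$ and $P$.
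\end{introcor}

This is the gluing step in the construction of six-functor formalisms by Liu and Zheng \cite{LZ}. They assume that every map in $E$ is a single composite $p\circ i$ and that the maps in $I\cap P$ are truncated; we recover that case as well. For pseudofunctors on ordinary categories, Nayak \cite{Na} showed that such compactifications can be avoided. Carmeli, Kapon and Nissan \cite{CKN} avoid them in the different problem of extending a given formalism to an $(\infty,2)$-category.

Let us describe the other work closest to ours. We rely on Juran's embedding of factorisation systems into double categories \cite{Ju} and on the span-squares adjunction of Raptis and Steimle \cite{RS26}. The orthogonal case of Theorem \ref{thma} can also be read off from these. G\"odicke, Ho and Stern \cite{GHS} extend \cite[Theorem A]{HHLN} in an independent direction, to iterated spans. The appearance of $K$-theory has several precedents. Besides the cobordism model of \cite{RS19}, Dauser and Kuijper \cite{DK} identify $\Omega|\Span(C_{y/})|$ with the $K$-theory of stabilised retractive objects, and propose it as the obstruction to the uniqueness of six-functor formalisms. Fisher \cite{Fi} brings $K$-theory to bear on functors related by an exchange equivalence. We therefore claim no novelty for the case in which all maps are ingressive (Proposition \ref{prop:all}). What we add is the universal property for arbitrary flat classes, the formula for two proper classes, and the classification and recognition results.

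\begin{uremark}
We do not describe the image of $\Span$ outside the biexact factorisation systems. The hypotheses above cannot simply be dropped. The formula of Theorem \ref{thma} fails for some left cancellative classes that are not flat (Example \ref{ex:square}). There is also a finite exact factorisation system, and an untruncated biexact one, that is not the span category of any adequate triple (Example \ref{ex:sharp}).
\end{uremark}

\subsection*{Organisation}
Section \ref{sec:tot} translates the problem into one about total categories of double categories. Theorem \ref{thma} is proved in Section \ref{sec:flat}. Section \ref{sec:K} contains the $K$-theoretic calculations, and with them Theorem \ref{thmb} and Corollary \ref{core}. In Section \ref{sec:exact} we prove Theorem \ref{thmc} and Corollary \ref{cord}.

\subsection*{Conventions}
We use the notation of \cite{HHLN}. Thus $\iota$ is the core, $\ac$ is the left adjoint of the Rezk nerve, and $|-|$ is the realisation. Maps of adequate triples preserve both classes and the \emph{ambigressive} pullbacks, those of an ingressive along an egressive. Maps of factorisation systems preserve both classes. Geometric triples and biexact systems are regarded as full subcategories of $\AdTrip$ and $\OFS$.

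A wide subcategory $H$ is \emph{left cancellative} if $g,gf\in H$ implies $f\in H$. It is \emph{stable under base change} if its maps have pullbacks along all maps and these lie in $H$. A map is \emph{truncated} if it is $n$-truncated for some $n$; given the necessary pullbacks, this means that some iterated diagonal is invertible. A natural transformation is \emph{cartesian} if its naturality squares are pullbacks. A functor is \emph{exponentiable} if pullback along it preserves colimits of $\infty$-categories. Cartesian and cocartesian fibrations are exponentiable \cite{AF}.

\section{Factorisation systems and total categories}\label{sec:tot}

In this section we attach to every factorisation system $Z$ a candidate $T(Z)$ for the triple corepresenting $\Map_\OFS(Z,\Span(-))$, and give a criterion for this candidate to work.

Let $B$ be a bisimplicial $\infty$-groupoid. We call the elements of $B_{0,0}$, $B_{1,0}$, $B_{0,1}$ and $B_{1,1}$ its vertices, horizontal edges, vertical edges and squares. We write $\Delta^{m,n}$ for the representable objects. The \emph{total category} $\Tot(B)$ is obtained by applying $\ac$ to the diagonal of $B$. The functor $\Tot$ preserves finite products, takes $\Delta^{m,n}$ to $[m]\times[n]$, and has the right adjoint
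\[
\Sq(C)_{m,n}=\Map([m]\times[n],C).
\]
We have $|\Tot B|\simeq|B|$. Every object of $\Tot(B)$ is equivalent to a vertex, and every map is a composite of edges and equivalences, because the unit $B\to\Sq\Tot B$ factors through $\Sq$ of the subcategory so described.

Call $B'\to B$ a \emph{right fibration} if the last vertex induces equivalences $B'_{m,n}\simeq B_{m,n}\times_{B_{0,0}}B'_{0,0}$.

\begin{lemma}\label{lem:fib}
\begin{enumerate}
\item For a map $B\to\Sq(C)$ and a left or right fibration $U\to C$, we have
\[\Tot(B\times_{\Sq C}\Sq U)\simeq\Tot(B)\times_CU.\]
\item If $B'\to B$ is a right fibration, then $B'\simeq B\times_{\Sq\Tot B}\Sq\Tot B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides of (1) preserve colimits in $B$, so let $B=\Delta^{m,n}$. A lift to $U$ of a functor $[k]\times[k]\to C$ amounts to a lift of its initial, respectively terminal, vertex. The same holds for its restriction to the diagonal $[k]$. So the diagonal of $B\times_{\Sq C}\Sq U$ is the nerve of $([m]\times[n])\times_CU$.

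For (2), consider the functor $U\mapsto B\times_{\Sq\Tot B}\Sq U$ from right fibrations over $\Tot B$ to right fibrations over $B$. By (1) it is enough to show that this is an equivalence. Both sides take colimits in $B$ to limits, by straightening and by descent for presheaves, so again let $B=\Delta^{m,n}$. A right fibration over $B$ is then a presheaf on $\Delta_{/[m]}\times\Delta_{/[n]}$ that inverts the maps preserving last vertices. The last vertex functor exhibits $[m]\times[n]$ as the localisation at these maps \cite[Section 7.3]{Ci}.
\end{proof}

A \emph{double category} is a bisimplicial $\infty$-groupoid $D$ that is complete Segal in each variable. We write $D_n$ for the $\infty$-category with nerve $D_{\bullet,n}$. For a factorisation system $Z$, let $\Fact(Z)\subseteq\Sq(Z)$ consist of the grids with horizontal edges in $Z_\ell$ and vertical edges in $Z_r$. We use the following two results.

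\begin{theorem}[Juran, Raptis--Steimle]\label{thm:JRS}
\begin{enumerate}
\item The functor $\Fact$ is fully faithful. Its essential image consists of the double categories in which a vertical edge followed by a horizontal edge extends uniquely to a square.
\item The functor $\Tot\Fact(Z)\to Z$ is an equivalence.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem A]{Ju}. Part (2) follows from the categorical equivalence between the diagonal of a bisimplicial space and its $S$-construction \cite[Section 2]{RS26}, which goes back to Liu and Zheng; by \cite{Ju}, the $S$-construction of $\Fact(Z)$ is the nerve of $Z$.

\begin{construction}
Let $\DD(Z)_{m,n}$ be the $\infty$-groupoid of functors $[m]\times[n]^\op\to Z$ that send the first direction to $Z_r$ and the second to $Z_\ell$. This is a reindexing of $\Fact(Z)$. So $\DD$ identifies $\OFS$ with the double categories $D$ for which the last row and column induce equivalences
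\begin{equation}\label{eq:corner}
D_{m,n}\simeq D_{m,0}\times_{D_{0,0}}D_{0,n}.
\end{equation}
Equivalently, the last vertex functors $D_n\to D_0$ are right fibrations. We put $T(Z)=\Tot\DD(Z)$. Its ingressives and egressives are the wide subcategories generated by the horizontal and the vertical edges, respectively.
\end{construction}

\begin{lemma}\label{lem:DSpan}
For an adequate triple $X$, the double category $\DD(\Span X)$ is naturally equivalent to the subobject $\DD(X)\subseteq\Sq(X)$ of grids whose horizontal edges are ingressive, whose vertical edges are egressive and whose rectangles are pullbacks.
\end{lemma}

\begin{proof}
By \cite[Theorem A]{HHLN}, a functor $[m]\times[n]^\op\to\Span(X)$ is a map of adequate triples $\Tw^r[m]\times\Tw^r([n]^\op)\to X$. Such a map sends ambigressive squares to pullbacks. It therefore lies in $\DD(\Span X)$ precisely if it inverts the egressives of the first factor and the ingressives of the second. The functor $s\times t$ exhibits $[m]\times[n]$ as the localisation at these maps. A functor $[m]\times[n]\to X$ restricts along $s\times t$ to a map of triples exactly when it lies in $\DD(X)$.
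\end{proof}

For an adequate triple $Y$ we put $\wt Y=T(\Span Y)=\Tot\DD(Y)$. We let $\pi\colon\wt Y\to Y$ be adjoint to the inclusion $\DD(Y)\subseteq\Sq(Y)$.

\begin{lemma}\label{lem:criterion}
Let $Z$ be a factorisation system such that
\begin{enumerate}
\item the squares of $\DD(Z)$ are pullbacks in $T(Z)$, and
\item for each horizontal edge $h\colon a\to y$ and each equivalence $\theta\colon y\to y'$ in $T(Z)$ to a vertex $y'$, the composite $\theta h$ is equivalent over $y'$ to a horizontal edge.
\end{enumerate}
Then $T(Z)$ is an adequate triple, its ingressives are the arrows equivalent to horizontal edges, and
\[\Map_\AdTrip(T(Z),X)\simeq\Map_\OFS(Z,\Span X)\]
naturally in $X$.
\end{lemma}

\begin{proof}
Suppose that an arrow is equivalent to a horizontal edge and that its target is a vertex. By (2) it is equivalent to a horizontal edge over that vertex. So the arrows equivalent to horizontal edges are closed under composition, and are the ingressives. By \eqref{eq:corner} and (1), an ingressive has a pullback along each vertical edge, given by a square of $\DD(Z)$. By pasting, $T(Z)$ is adequate, and every ambigressive pullback is pasted from such squares and squares with invertible vertical sides.

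It follows that a functor $T(Z)\to X$ is a map of adequate triples if and only if its adjoint $\DD(Z)\to\Sq(X)$ lands in $\DD(X)$. Now use Lemma \ref{lem:DSpan} and the full faithfulness of $\DD$.
\end{proof}

To check these conditions we need control over mapping spaces in a total category. It comes from an adjunction in the style of Lawvere's comprehension schemes \cite{La}. For a bisimplicial $\infty$-groupoid $D$, let $D^\to$ be the internal mapping object from $\Delta^{1,0}$ to $D$. We write $s,t\colon D^\to\to D$ and $c\colon D\to D^\to$ for source, target and constant arrow, and use the same letters after applying $\Tot$. Evaluation $\Delta^{1,0}\times D^\to\to D$ gives a functor
\[
\lambda\colon\Tot(D^\to)\longrightarrow\Ar(\Tot D)
\]
with source $s$ and target $t$, such that $\lambda(cz)\simeq\id_z$ naturally in $z$.

\begin{lemma}\label{lem:adjoint}
For $z\in\Tot(D)$ and $e\in\Tot(D^\to)$, the functor $\lambda$ induces an equivalence
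\[
\Map(cz,e)\longrightarrow\Map(\id_z,\lambda e)\simeq\Map_{\Tot D}(z,se).
\]
\end{lemma}

\begin{proof}
The map in question is induced by $s$. The minimum $\Delta^{1,0}\times\Delta^{1,0}\to\Delta^{1,0}$ gives a map $\Delta^{1,0}\times D^\to\to D^\to$. Since $\Tot$ preserves products, this yields a natural transformation $\epsilon\colon cs\Rightarrow\id$. Both $s\epsilon$ and $\epsilon c$ are degenerate, hence invertible. So $\phi\mapsto\epsilon_e\circ c\phi$ is an inverse.
\end{proof}

\section{Flat classes and functors between $\infty$-categories of spans}\label{sec:flat}

The purpose of this section is to prove Theorem \ref{thma}. The main step is that horizontal edges are cartesian for $\pi\colon\wt Y\to Y$.

\begin{definition}
A wide subcategory $H\subseteq Y$ is \emph{flat} if it is left cancellative and $t\colon\Ar_H(Y)\to Y$ is exponentiable.
\end{definition}

\begin{example}
If $H$ is stable under base change, then $t$ is a cartesian fibration. So $H$ is flat as soon as it is left cancellative. If $H$ is the right class of a factorisation system, then it is left cancellative \cite[Proposition 5.2.8.6]{HTT}, and factoring composites shows that $t$ is a cocartesian fibration. In particular the ingressives of an orthogonal triple are flat.
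\end{example}

\begin{proposition}\label{prop:cartesian}
If $Y_\ing$ is flat, then every horizontal edge of $\wt Y$ is $\pi$-cartesian.
\end{proposition}

\begin{proof}
Put $D=\DD(Y)$ and $E=\Ar_{Y_\ing}(Y)$. We claim that
\[
\Phi=(\pi\lambda,t)\colon\Tot(D^\to)\longrightarrow E\times_Y\wt Y
\]
is an equivalence. The same formula defines a functor $\Tot(D^\to\times_DB)\to E\times_Y\Tot(B)$ for every $B\to D$. Both sides preserve colimits in $B$, the right one because $E\to Y$ is exponentiable. So it suffices to treat a grid $x\colon\Delta^{m,n}\to D$.

Let $E_x=E\times_Y([m]\times[n])$. The vertical edges of $x$ are egressive, so ingressives can be pulled back along them. Thus $E_x\to[n]$ is a cartesian fibration, whose cartesian arrows are the pullback squares over vertical edges. Give $E_x$ the factorisation system of fibrewise and cartesian arrows.

An element of $\Fact(E_x)_{k,l}$ consists of a map $\alpha\colon\Delta^{k,l}\to\Delta^{m,n}$ and a pointwise ingressive transformation $b\to x\alpha$ of grids in $Y$, whose naturality squares at vertical edges are pullbacks. For any such transformation, the vertical edges of $b$ are egressive by base change. Its horizontal edges are ingressive by left cancellation, and its rectangles are pullbacks by the pasting law. Hence
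\[\Fact(E_x)=D^\to\times_D\Delta^{m,n}\]
as subobjects of $\Sq(E_x)$, and the claim follows from Theorem \ref{thm:JRS}(2).

Now regard a horizontal edge $h\colon a\to y$ as a vertex of $D^\to$. For $z\in\wt Y$, the effect of $\Phi$ on $\Map(cz,h)$ is the composite
\[
\Map(cz,h)\xrightarrow{\ \lambda\ }\Map_{\wt Y}(z,a)\longrightarrow\Map_Y(\pi z,a)\times_{\Map_Y(\pi z,y)}\Map_{\wt Y}(z,y).
\]
The first map is an equivalence by Lemma \ref{lem:adjoint}. So the second is one as well, that is, $h$ is $\pi$-cartesian.
\end{proof}

\begin{construction}
For $y\in Y$, the preimages of the two classes make $Y_{y/}$ an adequate triple, with $\DD(Y_{y/})=\DD(Y)\times_{\Sq Y}\Sq(Y_{y/})$. By Lemma \ref{lem:fib},
\begin{equation}\label{eq:under}
\Tot\DD(Y_{y/})\simeq Y_{y/}\times_Y\wt Y
\end{equation}
naturally in $y$. Let $F(y)$ be the localisation of this $\infty$-category at the horizontal edges. This defines a functor $F\colon Y^\op\to\Cat$.
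\end{construction}

\begin{lemma}\label{lem:F}
There are natural equivalences
\[F(y)\simeq\ac\big([n]\mapsto|\DD(Y_{y/})_n|\big)\simeq\big(\Span(Y_{y/})[\mathrm{forwards}^{-1}]\big)^\op.\]
\end{lemma}

\begin{proof}
For an $\infty$-category $A$ we have $\DD(A,\iota A,A)_{m,n}\simeq\Map([n],A)$. Moreover $\Span(A,\iota A,A)$ is $A^\op$, with only the equivalences in the right class. So all three terms corepresent the functor $A\mapsto\Map\big(\DD(Y_{y/}),\DD(A,\iota A,A)\big)$.
\end{proof}

\begin{theorem}\label{thm:flat}
Let $Y$ be an adequate triple with $Y_\ing$ flat.
\begin{enumerate}
\item The triple $\wt Y$ is adequate, and its ingressives are the $\pi$-cartesian lifts of ingressives. It corepresents $\Map_\OFS(\Span Y,\Span(-))$, with $\pi$ corresponding to the identity.
\item Over $Y$, the $\infty$-category $\wt Y$ is equivalent to the full subcategory on the objects $\id_y\in F(y)$ in the cartesian unstraightening of $F$.
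\item The map \eqref{eq:main} is an equivalence for all $X$ if and only if $\pi$ is an equivalence, if and only if $\id_y$ is initial in $F(y)$ for every $y$.
\end{enumerate}
\end{theorem}

\begin{proof}
In $\wt Y$, a square of $\DD(Y)$ has $\pi$-cartesian horizontal edges and lies over a pullback, so it is a pullback. The second condition of Lemma \ref{lem:criterion} follows from the uniqueness of cartesian lifts. This proves (1).

The source functor $\Ar(Y)\times_Y\wt Y\to Y$ is the cartesian fibration classified by \eqref{eq:under}. Compose $z\mapsto(\id_{\pi z},z)$ with the unstraightening of the localisation functors. This gives a functor over $Y$ from $\wt Y$ to the unstraightening of $F$, with the stated essential image. On the fibres of the mapping spaces over $f\colon y\to y'$ it is
\[
\Map_{\wt Y}(y,y')_f\simeq\Map_{Y_{y/}\times_Y\wt Y}(\id_y,f)\longrightarrow\Map_{F(y)}(\id_y,f).
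\]
By Proposition \ref{prop:cartesian}, the functor corepresented by $\id_y$ on $Y_{y/}\times_Y\wt Y$ inverts horizontal edges. It is therefore the restriction of its left Kan extension to $F(y)$, which is again corepresented by $\id_y$. So the displayed map is an equivalence, proving (2).

Every ingressive and every egressive of $Y$ lifts to an edge. So $\pi$ is an equivalence of triples as soon as it is fully faithful. Thus (3) follows from (1), Yoneda's lemma and the displayed equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thma}]
By Lemma \ref{lem:F} and Theorem \ref{thm:flat}, only the orthogonal case remains. The objects of $\DD(Y_{y/})_n$ are chains $y\to x_0\twoheadrightarrow\dots\twoheadrightarrow x_n$. Let $G_n$ be the full subcategory where $y\to x_n$ is egressive. By uniqueness of factorisations, $G_0$ is an $\infty$-groupoid and its inclusion has a right adjoint. Both properties pull back along the right fibration $\DD(Y_{y/})_n\to\DD(Y_{y/})_0$. Hence $|\DD(Y_{y/})_n|\simeq G_n$.

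The egressives of an orthogonal triple satisfy two-out-of-three \cite[Theorem D]{HHLN}. So $G_\bullet$ is a simplicial subobject, namely the nerve of $(Y^\eg)_{y/}$. By Lemma \ref{lem:F} we get $F(y)\simeq(Y^\eg)_{y/}$, in which $\id_y$ is initial.
\end{proof}

\begin{example}\label{ex:square}
Let $Y=[1]\times[1]$. Declare the two sides leaving the initial vertex egressive, and the two sides entering the terminal vertex ingressive. Both classes are left cancellative, and they generate $Y$. All squares of $\DD(Y)$ are degenerate, so $\wt Y$ is the free category on the four sides. It has the universal property by Lemma \ref{lem:criterion}. But its two nontrivial horizontal edges are not $\pi$-cartesian, so the description in Theorem \ref{thma} fails.
\end{example}

\section{Retractive objects and algebraic $K$-theory}\label{sec:K}

In this section we compute the fibres of $\pi$. We first treat triples in which all maps are ingressive, and then reduce Theorem \ref{thmb} to that case.

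\begin{construction}
Let $J\subseteq Y$ be a wide subcategory that is stable under base change. Let $\Ret_J(y)$ be the $\infty$-category of retractive objects $y\to P\to y$ with $P\to y$ in $J$. It has the zero object $0=y$. Let $S_n\Ret_J(y)$ be the $\infty$-groupoid of functors $P\colon\Ar[n]\to\Ret_J(y)$ such that $P_{ii}\simeq0$, the maps $P_{ij}\to P_{i'j}$ lie in $J$, and all rectangles are pullbacks. Such a functor amounts to its last column $P_{0n}\to\dots\to P_{nn}=0$.

This is Waldhausen's construction \cite{Wa,Ba16} for the opposite category, with cofibrations $J$. If $J$ is left cancellative, then $R=\Ret_J(y)$ has finite limits and all its maps lie in $J$. We then write $BK(R)=|S_\bullet R|$ and $K(R)=\Omega BK(R)$.
\end{construction}

We will use the following fact several times.
\begin{itemize}
\item[$(\ast)$] The realisation of a right fibration over $Y_{y/}$ is its fibre over the initial object $\id_y$.
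\end{itemize}

\begin{proposition}\label{prop:all}
For a triple $Y=(Y,Y,J)$, the functors
\[
\theta\colon\DD(Y_{y/})_n\longrightarrow S_n\Ret_J(y),\qquad(y\to x_0\twoheadrightarrow\dots\twoheadrightarrow x_n)\longmapsto(x_i\times_{x_j}y)_{i\le j},
\]
induce equivalences on realisations, naturally in $[n]$ and in maps of such triples. Consequently $\pi\colon\wt Y\to Y$ is a cartesian fibration with fibres $\ac(S_\bullet\Ret_J(y))$.
\end{proposition}

These fibres have a single object up to equivalence, whose endomorphisms form the partial $K$-theory of Yuan \cite{Yu}.

\begin{proof}
The formula applies the single functor $(y\to x\twoheadrightarrow x')\mapsto x\times_{x'}y$ to all arrows of a chain, so it is natural. It inverts cartesian transformations, so it defines a functor to the $\infty$-groupoid $S_n\Ret_J(y)$. On the fibre of the right fibration $\DD(Y_{y/})_n\to Y_{y/}$ over $\id_y$, it is inverse to taking the last column. Now apply $(\ast)$. The last statement follows from Lemma \ref{lem:F} and Theorem \ref{thm:flat}, since every object of $F(y)$ is equivalent to $\id_y$.
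\end{proof}

Let now $Y=(Y,H,V)$ be geometric. Since $H$ and $V$ generate $Y$, it has all pullbacks.

\begin{theorem}\label{thm:MV}
The functor $\pi\colon\wt Y\to Y$ is a right fibration with connected fibres, and the two classes of $\wt Y$ are the preimages of $H$ and $V$. The fibre over $y$ is
\[
|\DD(Y_{y/})|\simeq BK(\Ret_H(y))\times_{BK(\Ret(y))}BK(\Ret_V(y)).
\]
\end{theorem}

\begin{proof}
Exchanging $H$ and $V$ transposes $\DD(Y)$ and does not change its total category. So Proposition \ref{prop:cartesian} shows that both horizontal and vertical edges are $\pi$-cartesian, and hence that all maps are. Cartesian lifts exist over $H$ and over $V$, and therefore over all of $Y$. Thus $\pi$ is a right fibration, and its classes are given by Theorem \ref{thm:flat}(1). The fibres are connected because the vertices define a $\pi_0$-surjective section of $\iota\wt Y\to\iota Y$. By \eqref{eq:under} and $(\ast)$, the fibre over $y$ is $|\DD(Y_{y/})|$.

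We denote this space by $N(H,V)$ and compute it in three steps. Put $U=Y_{y/}$, $R=\Ret(y)$ and $R_J=\Ret_J(y)$. For $J\in\{H,V,Y\}$, let $C^J_k$ be the $\infty$-category of chains $[k]\to U$ with edges in $J$, and cartesian transformations between them. The last vertex makes it a right fibration over $U$. Proposition \ref{prop:all} gives $\theta\colon|C_k^J|\simeq S_kR_J$.

\subsubsection*{Step 1: a fibre sequence}
Let
\[B_k=\DD(U)\times_{\Sq U}\Sq(C^Y_k).\]
Its elements are the grids of pullback squares $[m]\times[n]\times[k]\to U$ whose first two directions lie in $H$ and $V$. This description shows that $B_k$ is simplicial in $k$. Put $M_k=|B_k|$, so that $M_0=N(H,V)$. The functors $\theta$ induce a simplicial map $M_\bullet\to S_\bullet R$.

By Lemma \ref{lem:fib}, $\Tot(B_k)\simeq\Tot\DD(U)\times_UC^Y_k$. This is a fibre product of two right fibrations over $U$. So by $(\ast)$, the last vertex and $\theta$ induce equivalences
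\begin{equation}\label{eq:product}
M_k\simeq M_0\times S_kR.
\end{equation}
For $P\in S_1R$, the first vertex therefore defines a map $\tau_P\colon M_0\to M_0$. The simplicial identities give $\tau_0\simeq\id$, and $\tau_{P_{02}}\simeq\tau_{P_{01}}\tau_{P_{12}}$ for every $2$-simplex. The $2$-simplex with last column $0\to P\to0$ yields $\tau_{\Omega P}\tau_P\simeq\id$. Applying this also to $\Omega P$ shows that $\tau_{\Omega P}$ is invertible, and hence so is $\tau_P$.

Under \eqref{eq:product}, each simplicial operator acts on the fibres of $M_\bullet\to S_\bullet R$ by some $\tau_P$, so by an equivalence. Descent \cite[Theorem 6.1.3.9]{HTT} now gives a fibre sequence
\[
N(H,V)\longrightarrow|M_\bullet|\longrightarrow BK(R).
\]

\subsubsection*{Step 2: the middle term}
Fix $m$ and $n$. Then $[k]\mapsto(B_k)_{m,n}$ is the nerve of the $\infty$-category $G_{m,n}$ of grids in $\DD(U)_{m,n}$ and cartesian transformations. This is a right fibration over $U$. Taking rows gives a functor
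\[G_{m,n}\times[n]\longrightarrow C^H_m\xrightarrow{\ \theta\ }S_mR_H.\]
Its target is an $\infty$-groupoid, so it factors uniquely through $|G_{m,n}|$. Doing the same with columns, we obtain a map
\[
|G_{m,n}|\longrightarrow S_mR_H\times S_nR_V,
\]
natural in $[m]$ and $[n]$. It is an equivalence by $(\ast)$, because a grid ending in $\id_y$ amounts to its last row and its last column. Hence $|M_\bullet|\simeq BK(R_H)\times BK(R_V)$.

\subsubsection*{Step 3: varying the classes}
The first two steps are natural under enlarging $H$ and $V$. We therefore obtain the square
\[
\begin{tikzcd}
N(H,V)\ar[r]\ar[d]&N(Y,V)\ar[d]\\
N(H,Y)\ar[r]&N(Y,Y)
\end{tikzcd}
\]
by taking fibres over $BK(R)$ in the square of the products $BK(R_J)\times BK(R_{J'})$. The square of products is cartesian, so this one is too. By Proposition \ref{prop:all}, the right vertical map is $BK(R_V)\to BK(R)$.

It remains to identify the lower map. By left cancellation, $H$ has pullbacks, they are computed in $Y$, and the retractive objects over $y$ in $H$ form $R_H$. Consider the maps of triples
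\[(H,H,H)\longrightarrow(Y,H,Y)\longrightarrow(Y,Y,Y).\]
The first induces an equivalence on $|\DD((-)_{y/})|$, by Proposition \ref{prop:all} with the two classes exchanged. The composite induces $BK(R_H)\to BK(R)$, by Proposition \ref{prop:all} as stated. This proves the formula.
\end{proof}

To evaluate the formula we use three standard facts.
\begin{itemize}
\item For a pointed $R$ with finite limits, $\SW(R)=\operatorname{colim}(R\xrightarrow{\Omega}R\xrightarrow{\Omega}\cdots)$ is stable. We have $K(R)\simeq K(\SW R)$, since $K$ preserves filtered colimits and inverts $\Omega$ \cite{Wa,Ba16}.
\item \emph{Localisation.} If $A\subseteq C$ is a stable subcategory with retract closure $A^\natural$, then $K(A^\natural)\to K(C)\to K(C/A)$ is a fibre sequence \cite{HLS}.
\item \emph{Cofinality.} The map $K(A)\to K(A^\natural)$ is an inclusion of components, and an object of $A^\natural$ lies in $A$ if and only if its class lies in $K_0(A)$ \cite{HLS}.
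\end{itemize}

\begin{proposition}\label{prop:vanish}
Let $(Y,H,V)$ be geometric.
\begin{enumerate}
\item If $H$ or $V$ consists of truncated maps, then $\pi$ is an equivalence.
\item If every map of $Y$ has the form $vh$ with $h\in H$ and $v\in V$, then the fibre of $\pi$ over $y$ is $BK(\Ret_{H\cap V}(y))$. It is contractible if the maps in $H\cap V$ are truncated.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A=\SW(R_H)$ and $B=\SW(R_V)$, which are full stable subcategories of $C=\SW(R)$. Given $P\in R$, write $P\to y$ as a composite of maps in $H$ and $V$. These are maps in $R$, and their fibres lie in $R_H$ and $R_V$. So $A$ and $B$ generate $C$ under extensions. If the maps in $H$ are truncated, every object of $R_H$ is killed by a power of $\Omega$. Then $A=0$ and $B=C$, so the pullback in Theorem \ref{thm:MV} is contractible. By symmetry this proves (1).

In (2), every $c\in C$ sits in a fibre sequence $a'\to c\to b'$ with $a'\in A$ and $b'\in B$. Apply this to the cofibre $c$ of a map $a\to b$ with $a\in A$ and $b\in B$. That map factors through the fibre of $b\to b'$, which lies in $B$ and is an extension of $a'$ by $a$. Thus every map from $A$ to $B$ factors through $A\cap B$. By Verdier's criterion \cite[II.2.3]{Ve}, this makes $B/(A\cap B)\to C/A$ fully faithful. It is also essentially surjective.

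Hence $A^\natural\cap B$ is the retract closure of $A\cap B$ in $B$, and localisation gives
\[K(A^\natural\cap B)\simeq K(A^\natural)\times_{K(C)}K(B).\]
By cofinality, restricting to the components over $K(A)$ gives $K(A\cap B)\simeq K(A)\times_{K(C)}K(B)$. Finally $A\cap B=\SW(R_H\cap R_V)$, since $P\in R$ lands in $A$ exactly when $\Omega^kP\in R_H$ for large $k$, and likewise for $B$. As the fibre of $\pi$ is connected, it is $BK(R_{H\cap V})$. The last sentence follows as in (1).
\end{proof}

Theorems \ref{thm:flat} and \ref{thm:MV} and Proposition \ref{prop:vanish} prove Theorem \ref{thmb}.

\begin{example}\label{ex:stable}
Let $C$ be stable, with all maps in both classes. Under $\theta$, transport along $0\to y$ is induced by the fibre functor $\Ret(y)\to\Ret(0)=C$, which is an equivalence. So $\wt C\simeq C\times BK(C)$, and
\[
\Map_\OFS(\Span C,\Span X)\simeq\Map\big(BK(C),\Map_\AdTrip(C,X)\big).
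\]
\end{example}

\begin{example}
The factorisations in Proposition \ref{prop:vanish}(2) are needed. Let $Y$ be the $\infty$-category of perfect complexes on the projective line over a field. Let $H$ consist of the maps whose fibre lies in the stable subcategory $A$ generated by $\mathcal O$. Let $V$ consist of those whose fibre lies in the subcategory $B$ of torsion complexes. This triple is geometric, and $H\cap V$ consists of the equivalences. However, the skyscraper sheaves at $0$ and $\infty$ have different classes in $K_0(B)$ and the same class in $K_0(Y)$. So the fibres of $\pi$ are not contractible.
\end{example}

\begin{proof}[Proof of Corollary \ref{core}]
The class $E$ is stable under base change. It contains the diagonals of its maps, since this holds for $I$ and $P$ and passes to composites. So $E$ is left cancellative, its pullbacks are computed in $C$, and $(E,I,P)$ is geometric. By Proposition \ref{prop:vanish}, $\Tot\DD(E,I,P)\simeq E$.

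Let $D=\DD(C,E,C)$, so that $D_n\to E$ is a right fibration. For fixed $n$, the grids in the statement form the bisimplicial $\infty$-groupoid $\DD(E,I,P)\times_{\Sq E}\Sq(D_n)$. By Lemma \ref{lem:fib}, the natural functor from its total category to $D_n$ is an equivalence. So the colimit in question is the coend $\int^nD_n\times[n]^\op$. By Lemma \ref{lem:DSpan} this is $\Tot\Fact\Span(C,E,C)$, and Theorem \ref{thm:JRS}(2) concludes the proof.
\end{proof}

The same argument applies whenever the spaces of Theorem \ref{thm:MV} are contractible for $(E,I,P)$. By Proposition \ref{prop:vanish}(2), this includes the hypotheses of Liu and Zheng recalled in the introduction.

\section{Biexact factorisation systems}\label{sec:exact}

We now start from a factorisation system $Z$, with no triple given, and construct one. Let $D=\DD(Z)$, so that $D_0=Z_r$. A map $e\colon x\to x'$ in $Z_\ell$ is a vertical edge $v\colon x'\to x$, that is, an object of $D_1$. The functor $e_!$ of the introduction is the composite
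\[
(D_0)_{/x}\xleftarrow{\ \simeq\ }(D_1)_{/v}\longrightarrow(D_0)_{/x'}.
\]

\begin{definition}
We call $Z$ \emph{exact} if $Z_r$ has pullbacks and all the functors $e_!$ preserve them. We call it \emph{biexact} if $Z^\op$ is exact as well.
\end{definition}

Note that $\DD(Z^\op)$ is the transpose of $\DD(Z)$. For a geometric triple $Y$, pullbacks in either class are computed in $Y$, and the functors $e_!$ are given by base change. So $\Span(Y)$ is biexact.

The following takes the place of Proposition \ref{prop:cartesian}.

\begin{proposition}\label{prop:exact}
Let $Z$ be exact and $T=T(Z)$.
\begin{enumerate}
\item The squares of $D$ and the pullback squares of $Z_r$ are pullbacks in $T$.
\item A horizontal edge $a\to y$ has a pullback along every map $y'\to y$ in $T$. If $y'$ is a vertex, this pullback is equivalent over $y'$ to a horizontal edge.
\item For each vertex $y$, the functor $(Z_r)_{/y}\to T_{/y}$ is fully faithful.
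\end{enumerate}
\end{proposition}

\begin{proof}
We show that $t\colon\Tot(D^\to)\to T$ is a cartesian fibration, first over a single grid $x\colon\Delta^{m,n}\to D$.

The bisimplicial object $D^\to$ is the double category with $(D^\to)_l=\Ar(D_l)$. Since $D_l\to D_0$ is a right fibration, $\Ar(D_l)\simeq\Ar(D_0)\times_{D_0}D_l$. So a grid in $P_x=D^\to\times_D\Delta^{m,n}$ amounts to a grid in $\Delta^{m,n}$ together with a lift of its last row. In $\Delta^{m,n}$, a vertical edge followed by a horizontal edge extends uniquely to a square. Hence the same holds in $P_x$. By Theorem \ref{thm:JRS}, $P_x=\Fact(E_x)$ for a factorisation system $E_x\simeq\Tot(P_x)$. We obtain a map of factorisation systems
\[p\colon E_x\longrightarrow[m]\times[n]\]
which is a right fibration on right classes.

Let $g$ be in the right class of $E_x$. Lifting a map along $g$ is the same as lifting its right part, and likewise for $p(g)$. So $g$ is $p$-cartesian. It follows that $E_x\to[n]$ is a cartesian fibration, whose cartesian and fibrewise arrows are the right and the left class. Its fibre over $j$ is $\Ar(Z_r)\times_{Z_r}[m]$, formed along the $j$-th row of $x$. This fibre is a cartesian fibration over $[m]$, whose cartesian arrows are the pullback squares in $Z_r$.

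A fibrewise arrow and its transport along a map of $[n]$ form a square of $P_x$. They are thus the target and the source of a commutative square in $D_1$. By exactness, if the target is a pullback then so is the source. So transport preserves the fibrewise cartesian arrows, and therefore $p$ is a cartesian fibration \cite[Propositions 2.4.2.8 and 2.4.2.11]{HTT}.

The $P_x$ are compatible with pullback in $x$. So are the $E_x$, because $\Fact$ is fully faithful and limits in $\OFS$ are computed on underlying $\infty$-categories. Since $T=\operatorname{colim}_x[m]\times[n]$, straightening shows that the $E_x$ are the pullbacks of a cartesian fibration over $T$. That fibration is exponentiable, so its domain is
\[\operatorname{colim}_xE_x\simeq\operatorname{colim}_x\Tot(P_x)\simeq\Tot(D^\to).\]
Thus $t$ is a cartesian fibration. Its fibre over a vertex $y$ is $(Z_r)_{/y}$, and the squares listed in (1) define $t$-cartesian arrows.

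Let $e'\to e$ be $t$-cartesian. Mapping into it from $cz$ and using Lemma \ref{lem:adjoint} gives
\[
\Map_T(z,se')\simeq\Map_T(z,se)\times_{\Map_T(z,te)}\Map_T(z,te').
\]
So $\lambda$ takes $t$-cartesian arrows to pullback squares. This proves (1) and (2).

For a horizontal edge $h\colon a\to y$, take fibres over $\id_y\in\Map_T(y,y)$ in the equivalence $\Map(cy,h)\simeq\Map_T(y,a)$. This shows that $h$ has the same space of sections in $Z_r$ as in $T$. A map $h'\to h$ over $y$ is a section of the pullback of $h$ along $h'$, and $Z_r\to T$ preserves this pullback. This proves (3).
\end{proof}

\begin{corollary}\label{cor:adjunction}
If $Z$ is exact, then $T(Z)$ is an adequate triple that corepresents $\Map_\OFS(Z,\Span(-))$. If $Z$ is biexact, then $T(Z)$ is geometric and the unit $\eta\colon\DD(Z)\to\DD(T(Z))$ is a right fibration.
\end{corollary}

\begin{proof}
The first statement follows from Proposition \ref{prop:exact} and Lemma \ref{lem:criterion}. Parts (2) and (3) of the proposition also show that the ingressives of $T(Z)$ are stable under base change and left cancellative, and that
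\[(Z_r)_{/y}\simeq(T(Z)_\ing)_{/y}.\]
In the biexact case the same holds in the vertical direction. The edges generate $T(Z)$, so it is geometric. The two equivalences of slices and \eqref{eq:corner} show that $\eta$ is a right fibration.
\end{proof}

To state the classification precisely, let $\mathrm{Sect}$ be the following full subcategory of the comma category of $\id_\Cat$ and $Y\mapsto\wt Y$. Its objects consist of a geometric triple $Y$ and a functor $\sigma\colon U\to\wt Y$ such that $\pi\sigma$ is an equivalence. Identifying $U$ with $Y$, these are the pairs of Theorem \ref{thmc}. Their mapping spaces are
\begin{equation}\label{eq:sect}
\Map\big((Y,\sigma),(Y',\sigma')\big)\simeq\Map_\AdTrip(Y,Y')\times_{\Map_\Cat(Y,\wt{Y'})}\Map_\Cat(Y,Y'),
\end{equation}
formed along $f\mapsto\wt f\sigma$ and $g\mapsto\sigma'g$.

\begin{theorem}\label{thm:class}
The assignment $Z\mapsto(T(Z),\Tot\eta)$ is an equivalence from biexact factorisation systems to $\mathrm{Sect}$.
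\end{theorem}

\begin{proof}
Let $Z$ be biexact, and put $Y=T(Z)$ and $\sigma=\Tot\eta$. Then $\pi\sigma\simeq\id$ by the triangle identity, so the functor is well defined. By Corollary \ref{cor:adjunction} and Lemma \ref{lem:fib}(2), the square
\begin{equation}\label{eq:recover}
\begin{tikzcd}
\DD(Z)\ar[r]\ar[d,"\eta"']&\Sq(Y)\ar[d,"\Sq\sigma"]\\
\DD(Y)\ar[r]&\Sq(\wt Y)
\end{tikzcd}
\end{equation}
is cartesian. Apply $\Map(\DD(Z),-)$ to this square for a second biexact system $Z'$. The upper left corner becomes $\Map_\OFS(Z,Z')$. By Corollary \ref{cor:adjunction} and the adjunction $\Tot\dashv\Sq$, the rest becomes the cospan in \eqref{eq:sect}. So the functor is fully faithful.

Conversely, let $(Y,\sigma)$ be given. As a section of a right fibration, $\sigma$ is itself a right fibration. So
\[D=\DD(Y)\times_{\Sq\wt Y}\Sq(Y)\]
is a double category, and the projection $q\colon D\to\DD(Y)$ is a right fibration. In particular $q$ induces equivalences on horizontal and vertical slices. Thus $D$ inherits \eqref{eq:corner} and both exactness conditions from $\DD(Y)$. Hence $D=\DD(Z)$ for a biexact $Z$.

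By Lemma \ref{lem:fib}(1), $\Tot(q)$ is identified with $\sigma$. So the map of triples $g\colon T(Z)\to Y$ corresponding to $q$ has underlying functor $\pi\sigma\simeq\id$. Every object of $Y$ is then equivalent to the image of a vertex of $D$. Every ingressive or egressive ending there lifts along $q$. So $g$ is an equivalence of triples. Since $q\simeq\DD(g)\eta$, it identifies $(T(Z),\Tot\eta)$ with $(Y,\sigma)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cord}]
By Corollary \ref{cor:adjunction}, $T\dashv\Span$ is an adjunction between biexact factorisation systems and geometric triples, with counit $\pi$. The functors $Y_\ing\to Y$ and $Z_r\to T(Z)$ preserve iterated diagonals, and the first is conservative. So the adjunction restricts to the subcategories in the statement. There the counit is an equivalence by Proposition \ref{prop:vanish}(1). Hence so is every section $\sigma$, and by \eqref{eq:recover} so is the unit.
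\end{proof}

\begin{example}\label{ex:sharp}
Neither biexactness nor truncatedness can be omitted from Corollary \ref{cord}.
\begin{enumerate}
\item Let $Z$ be the ordinary category generated by $m\colon0\to1$ and $e,e'\colon1\to0$, subject to $em=e'm=\id$. Put $e$ and $e'$ in the left class and $m$ in the right class. This factorisation system is exact, since $Z_r=[1]$ and $(Z_r)_{/0}$ is a point. Suppose that $Z\simeq\Span(X)$. The relation $em=\id$ gives a pullback square in $X$ with identities as top and left side. So the egressive underlying $e$ is homotopic to $m$. The same holds for $e'$, which forces $e=e'$, a contradiction.

\item Let $C$ be stable with $K(C)\not\simeq\ast$. Let $Z$ be the biexact system corresponding to the section $C\to\wt C$ given by the horizontal edges. By \eqref{eq:recover} and Example \ref{ex:stable}, the fibre of $\iota Z\to\iota C$ over $0$ is $K(C)$. It is a union of components of $\iota Z$, because the component of $0$ is contractible. An equivalence $Z\simeq\Span(X)$ would factor through the unit $Z\to\Span(C)$, and so give a retraction of $\iota Z\to\iota C$. This would make $K(C)$ contractible. So $Z$ is not the span category of any adequate triple.
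\end{enumerate}
\end{example}

\end{document}
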